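\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Skew products, accessibility, shrinking targets]{Skew products, accessibility, shrinking targets and Poisson statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study volume preserving, fiber bunched skew products over an Anosov diffeomorphism, with any compact fiber and nonlinear dynamics on it. We prove that accessibility alone implies the logarithm law and the strong Borel--Cantelli property for nested balls at every target, the Poisson law at every non-periodic target, and the equality of recurrence rate and dimension. No rate of mixing is assumed or used.

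Thus the arithmetical obstructions found by Galatolo, Rousseau and Saussol cannot occur in an accessible system of this kind. An analytic example shows that they do occur under essential accessibility.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hitting times, mixing and arithmetic}

Let $S$ be a map of a compact $d$-dimensional manifold $M$ preserving a smooth probability $\nu$, and let
\[
\tau_r(z,p)=\min\{k\ge1:\dist(S^kz,p)<r\}
\]
be the time needed by the orbit of $z$ to enter the ball $B(p,r)$. If the points $S^kz$ were independent, three laws would hold:
\begin{itemize}
\item the \emph{logarithm law}: $\tau_r=r^{-d+o(1)}$, for hitting and for return times;
\item the \emph{Borel--Cantelli lemma}: shrinking balls of divergent total measure are hit infinitely often, with the expected frequency;
\item the \emph{Poisson law} for the visits to a small ball.
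\end{itemize}

In deterministic systems these laws are usually deduced from decay of correlations. Superpolynomial decay gives the first one \cite{Ga,Sa}. The other two are proved under stronger forms of mixing in \cite{CK,Do2,DFL}. Poisson laws with slower mixing are known for hyperbolic systems without neutral directions \cite{PS,SB} and for certain systems with a product structure \cite{Au}.

Mixing by itself is not enough \cite{Fa}. Galatolo, Rousseau and Saussol \cite{GRS} showed that all three laws can fail even for polynomially mixing toral extensions of expanding maps. In their examples the fiber is only ever moved by integer multiples of one vector, and the Diophantine type of that vector governs the hitting times. This raises the question of which partially hyperbolic skew products obey the three laws.

The natural candidate for a geometric answer is \emph{accessibility}: any two points are joined by a path made of pieces of strong stable and unstable leaves. Together with a bunching condition it implies ergodicity and the Kolmogorov property \cite{BP,BW}, but the proofs give no rate. Rates of mixing are known for compact group extensions \cite{Do1}, and recent progress concerns frame flows and perturbations of Anosov flows \cite{FF,TZ}. We know of no published rate for general accessible skew products with nonlinear fiber maps, so the usual route to the three laws is not available for them.

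\subsection{Outline of the results}

We consider volume preserving skew products
\[
(x,y)\mapsto(Tx,g_x(y)),
\]
where $T$ is Anosov and the $g_x$ are diffeomorphisms of a closed manifold. Apart from fiber bunching we assume nothing on the $g_x$. They may be far from isometries, and their Lyapunov exponents may vanish or not. We show the following facts.

\begin{itemize}
\item If the system is accessible, then the strong Borel--Cantelli lemma for nested balls holds at every center, with a power saving error. The logarithm law holds at every target, and the recurrence rate equals the dimension almost everywhere (Theorem~\ref{main}).
\item Under the same assumption, the visits to small balls around any non-periodic point are asymptotically Poisson. In particular hitting and return times are asymptotically exponential (Theorem~\ref{main}).
\item Essential accessibility, which suffices for ergodicity, does not suffice for these laws (Section~\ref{example}).
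\end{itemize}

What replaces decay of correlations is a law of large numbers at times shorter than $1/\nu(B)$ by a power (Proposition~\ref{key}). Its proof is a quantitative Hopf argument with three ingredients. First, an ergodic average is almost invariant along a fairly dense family of ``good'' stable and unstable plaques. The paths provided by accessibility may miss this family, and moving them onto it causes errors much larger than the target. So we show next that accessibility always provides a family of loops of degree one. Finally, this family can be replaced by a family of good loops which is still continuous at the scale of the target. The degree then shows that good loops reach everywhere at that scale.

The first ingredient rests on martingale orthogonality, as in Gordin's method \cite{Go}. Degree arguments for accessibility appear in \cite{GPS,AV}, and the straightening of small arcs by repetition comes from the proof of Yamabe's theorem \cite{Ya}. Decoupling a visit from the past along unstable leaves is a familiar step in proofs of Poisson laws, see \cite{Do2,PS}.

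The skew product structure is used in an essential way, to choose plaques that are good for all points of the fiber at once. We do not treat general center bunched diffeomorphisms, and we obtain no rate of mixing. Two technical statements are proved in the appendix.

\section{Background}

\subsection{Hitting and recurrence exponents}

Let $\overline R(z,p)$ and $\underline R(z,p)$ be the upper and lower limits of $\log\tau_r(z,p)/(-\log r)$ as $r\to0$. For a smooth invariant measure one always has
\begin{equation}\label{easy}
\underline R(z,p)\ge d\quad\text{for every $p$ and a.e. }z,\qquad
\overline R(z,z)\le d\quad\text{for a.e. }z.
\end{equation}
The first inequality is the convergence half of the Borel--Cantelli lemma. The second is proved in \cite{BS}.

The system has the \emph{monotone shrinking target property} if, for every decreasing sequence of concentric balls $B_k$ with $\sum\nu(B_k)=\infty$, almost every $z$ satisfies $S^kz\in B_k$ infinitely often.

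\subsection{Anosov diffeomorphisms}

Let $T$ be a $C^{1+\alpha}$ Anosov diffeomorphism, $0<\alpha\le1$, of a closed connected manifold $X$, preserving a smooth probability $\mu$. Write $n=n_s+n_u$ for the dimensions of $TX=E^s\oplus E^u$.

We use the classical local product structure and absolute continuity \cite{Ma}. Each $x\in X$ is the center of a \emph{chart} $\Psi(a,b)$, where $a$ and $b$ range over discs of a fixed radius that parametrize the local stable and unstable manifolds of $x$. The sets $b=\mathrm{const}$ and $a=\mathrm{const}$ are the stable and unstable \emph{plaques}. Uniformly in $x$:
\begin{itemize}
\item $\Psi$ and $\Psi^{-1}$ are H\"older, and $\dist(\Psi(a,b),x)\asymp|a|+|b|$;
\item $d\mu=\psi(a,b)\,da\,db$, with $\psi$ H\"older and bounded away from $0$;
\item $da$ and $db$ are comparable to the volume on each stable and unstable plaque, respectively.
\end{itemize}
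Estimates in a chart are meant on a fixed concentric box, which we shrink finitely many times without comment.

\section{The class of skew products}

\subsection{Definition and main statement}

Let $Y$ be a closed connected Riemannian manifold of dimension $c\ge1$, with a smooth probability $m$. We give $M=X\times Y$ the product metric and the measure $\nu=\mu\times m$, and we put $d=n+c$. We consider $C^{1+\alpha}$ diffeomorphisms
\[
S(x,y)=(Tx,g_x(y))
\]
such that each $g_x$ preserves $m$. Put $\Lambda(x)=\max_y\|Dg_x(y)\|\cdot\max_y\|Dg_x(y)^{-1}\|$. Our standing assumption is \emph{fiber bunching}: for all $x$,
\begin{equation}\tag{FB}
\|DT|_{E^s(x)}\|^\alpha\Lambda(x)<1,\qquad \|(DT|_{E^u(x)})^{-1}\|^\alpha\Lambda(x)<1 .
\end{equation}
Any given family $g_x$ satisfies (FB) over a high enough power of $T$. Under (FB) the map $S$ is partially hyperbolic, with the fibers as center leaves. Accessibility is known to be typical when the fiber is a compact group \cite{BW2} or a surface \cite{HS}.

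\begin{theorem}\label{main}
Suppose that $S$ satisfies {\rm(FB)} and is accessible.
\begin{enumerate}
\item There is $\kappa_0>0$ with the following property. Let $p\in M$, $r_k\downarrow0$ and $E_N=\sum_{k\le N}\nu(B(p,r_k))\to\infty$. Then for a.e. $z$,
\[
\card\{k\le N:S^kz\in B(p,r_k)\}=E_N+O(E_N^{1-\kappa_0}).
\]
In particular $S$ has the monotone shrinking target property.
\item For every $p$ and a.e. $z$ we have $\underline R(z,p)=\overline R(z,p)=d$. For a.e. $z$ we have $\underline R(z,z)=\overline R(z,z)=d$.
\item Let $p$ be non-periodic and $B=B(p,r)$. As $r\to0$, the random set $\{k\nu(B):k\ge1,\ S^kz\in B\}$, with $z$ distributed according to $\nu$, converges in law to the Poisson process of intensity one. For $s>0$, the probability that $\tau_r(z,p)>s/\nu(B)$ tends to $e^{-s}$, both under $\nu$ and under $\nu$ conditioned on $B$.
\end{enumerate}
\end{theorem}

\subsection{Holonomies}

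A \emph{leg} is a curve contained in a stable or unstable plaque of $X$. A \emph{path} is a finite concatenation of legs, and a \emph{loop} is a closed path. We fix $\theta\in(0,1]$ small enough to serve as exponent in all the H\"older statements about $T$ and $S$. Maps of $Y$ are compared in the uniform distance.

\begin{lemma}\label{hol}
The local strong stable and unstable leaves of $S$ are the graphs $\{(x',h_{x,x'}y)\}$ over the plaques through $x$, where:
\begin{enumerate}
\item $h_{x,x'}$ is a $C^1$ diffeomorphism of $Y$ preserving $m$, and both $h_{x,x'}(y)$ and $Dh_{x,x'}(y)$ are H\"older functions of $(x,x',y)$;
\item if $h_\gamma$ denotes the composition of these maps along a path $\gamma$, then $\dist(h_\gamma,\id)=O(\ell^{1+\theta})$ for every loop with $O(1)$ legs and diameter $\ell$.
\end{enumerate}
\end{lemma}

This is standard (compare \cite{PSW,Br}), and a proof is given in the appendix. The graphs will be called the plaques of $S$. There is $\lambda>0$ such that $S^j$ contracts the stable ones, and $S^{-j}$ the unstable ones, by a factor $Ce^{-\lambda j}$. For any two nearby points $x,z\in X$ we write $h_{x,z}$ for the holonomy along the path that follows the stable plaque of $x$ and then the unstable plaque of $z$.

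Fix $x_0\in X$. Accessibility implies that the group $\Gamma$ of holonomies of loops at $x_0$ acts transitively on $Y$. An \emph{arc} is a continuous one-parameter family of loops at $x_0$ with a fixed number of legs. We use the same word for the family of its holonomies. Products, inverses and continuous reparametrizations of arcs are arcs.

\begin{proposition}\label{degree}
There are local coordinates on $Y$, a number $\ell_*>0$ and arcs $(f^i_s)_{|s|\le\ell_*}$, $1\le i\le c$, such that
\[
|f^1_{s_1}\circ\dots\circ f^c_{s_c}(0)-(s_1,\dots,s_c)|\le\ell_*/10\qquad\text{whenever }\max_i|s_i|\le\ell_* .
\]
\end{proposition}

The proof is in the appendix.

\subsection{The main estimate}

Let $B=B(p,r)$ with $r\le r_0$ small, and take the chart centered at the base point of $p$. Use the coordinates
\[
(a,b,y)\mapsto\big(\Psi(a,b),\,h_{\Psi(a,0),\Psi(a,b)}y\big).
\]
In these coordinates $d\nu=\psi\,da\,db\,dm$, and the unstable plaques of $S$ are the sets where $(a,y)$ is constant. Fix a smooth bump function $\chi\ge0$ of integral one, and spread $B$ along the plaques:
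\[
\zeta_B(a,b,y)=\frac{\chi(b)}{\psi(a,b)}\int 1_B(a,b',y)\,\psi(a,b')\,db',\qquad \xi_B=1_B-\zeta_B .
\]
We extend $\zeta_B$ by zero outside the chart. Then
\[
0\le\zeta_B\le Cr,\qquad\int\zeta_B\,d\nu=\nu(B).
\]
The function $\zeta_B$ increases with $r$ and is uniformly H\"older along unstable leaves. The function $\xi_B$ has mean zero on each unstable plaque of the chart.

Write $A_N\Phi=\frac1N\sum_{k=0}^{N-1}\Phi\circ S^k$.

\begin{proposition}\label{key}
There are $\kappa\in(0,1)$ and $C$ such that, for every ball $B$ of radius $r\le r_0$ and every $N\ge r^{-d+\kappa}$,
\[
\|A_N\zeta_B-\nu(B)\|_1\le CN^{-\kappa}\nu(B).
\]
\end{proposition}

The point is that $N$ may be much smaller than $1/\nu(B)$. We prove the proposition in Section~\ref{equi} and deduce Theorem~\ref{main} in Section~\ref{laws}.

\section{Equidistribution before the hitting time}\label{equi}

Let $N$ be large, let $u_0$ be measurable with $|u_0|\le1$, and put
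\[
u=\frac1N\sum_{k=0}^{N-1}u_0\circ S^{-k},\qquad\text{so that}\qquad\int\Phi u\,d\nu=\int(A_N\Phi)\,u_0\,d\nu .
\]
In this section no constant depends on $N$ or $u_0$. We write $u_x=u(x,\cdot)$, and likewise for other functions on $M$. With $\eta=\theta/4$ we set
\[
t=N^{-1/(d-\eta)},\quad R=t^{1-\eta},\quad \delta=t^{\eta/3},\quad\rho=t^{1-\eta/(2d)},\quad \sigma^2=t^{-c}\,\frac{\log N}{N}.
\]
Since $\sigma^2=t^{n-\eta}\log N$ and $n\ge2$, we have
\begin{equation}\label{param}
R^{1+\theta}\le\delta t,\qquad \sigma^2=o(\delta^2R^n).
\end{equation}

Functions on the fiber will be observed at scale $t$. For $f\in L^\infty(Y)$ let $\|f\|_{(t)}$ be the supremum of $|\int f\varphi\,dm|$ over all $\varphi$ supported in a ball of radius $t$, with Lipschitz constant at most $t^{-c-1}$. Let $h,h'$ be holonomies of paths with $O(1)$ legs. A partition of unity and a change of variables give
\begin{equation}\label{norm}
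\begin{gathered}
\|f\|_{(t)}\le Ct^{-c/2}\|f\|_2,\qquad \|f\|_{(s)}\le C\|f\|_{(t)}\quad(s\ge t),\\
\|f\circ h\|_{(t)}\le C\|f\|_{(t)},\qquad
\|f\circ h-f\circ h'\|_{(t)}\le C\|f\|_\infty\dist(h,h')/t .
\end{gathered}
\end{equation}

\subsection{Ergodic averages are invariant along most plaques}

In a chart, let $w$ be the convolution of $u(\Psi(a,b),y)$ in the variables $(a,b)$ with $k(a)k(b)$. Here $k$ denotes a smooth even probability kernel of width $N^{-K}$, and $K$ is a large constant.

\begin{lemma}\label{weak}
There is a function $\cE\ge0$ on the chart, with $\|\cE\|_2\le C\sigma$, such that for all $x,x'$ on a common stable or unstable plaque
\[
\|w_x-w_{x'}\circ h_{x,x'}\|_{(t)}\le\cE(x)+\cE(x').
\]
\end{lemma}

\begin{proof}
We treat stable plaques. The unstable case is symmetric, and we add the two functions $\cE$. Let $U(a,b,y)$ be $u$ written in the coordinates
\[
(a,b,y)\mapsto\big(\Psi(a,b),\,h_{\Psi(0,b),\Psi(a,b)}y\big).
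\]
Put $\bar U(b,y)=\int\chi(a)U(a,b,y)\,da$, with $\chi$ a fixed bump function of integral one. Let $V=k*_aU-\bar U$ on a smaller box and $V=0$ elsewhere. Then $|V|\le2$ and
\[
\|V\|_2^2=\int Fu\,d\nu,\qquad\text{where } F=\psi^{-1}\Big(k*_aV-\chi(a)\int V\,da\Big).
\]
The function $F$ is bounded, $\|F\|_2\le C\|V\|_2$, and $F$ has mean zero on each stable plaque of the chart. It is H\"older along stable leaves with constant $CN^K$.

Hence $F\circ S^j$ oscillates by at most $CN^Ke^{-\theta\lambda j}$ on each plaque, and $|\int F\cdot F\circ S^j\,d\nu|$ obeys the same bound. We use this for $j\ge C\log N$ and the Cauchy--Schwarz inequality for smaller $j$. This gives
\[
\|V\|_2^2\le\|A_NF\|_2\le C\Big(\frac{\log N}N\Big)^{1/2}\|V\|_2+\frac CN .
\]
Thus $\|V\|_2^2\le C\log N/N$, and the same is true of $k*_bV$.

Let $x=\Psi(a,b)$. Changing $(a,b)$ by $N^{-K}$ changes the holonomy by $O(N^{-K\theta})$. So by \eqref{norm}, if $K$ is large,
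\[
\|w_x\circ h_{\Psi(0,b),x}-(k*_b\bar U)(b,\cdot)\|_{(t)}\le Ct^{-c/2}\|(k*_bV)(a,b,\cdot)\|_{L^2(m)}+N^{-1}.
\]
The function $(k*_b\bar U)(b,\cdot)$ depends only on the plaque. We take for $\cE$ a constant multiple of the right hand side.
\end{proof}

The function $w$ depends on the chart. To remove this dependence we average at the scale $R$:
\[
W_x=\frac1{\mu(B(x,R))}\int_{B(x,R)}u_z\circ h_{x,z}\,d\mu(z).
\]

\begin{lemma}\label{good}
There is a family of plaques, called \emph{good}, with the following properties.
\begin{enumerate}
\item For every $x$, some good stable plaque of a fixed size is centered on the unstable plaque of $x$, within distance $R$ of $x$. The same holds with stable and unstable exchanged.
\item If $x,x'$ lie on a common good plaque, or if $\dist(x,x')\le R$, then
\[
\|W_x-W_{x'}\circ h_{x,x'}\|_{(t)}\le C\delta .
\]
\end{enumerate}
Moreover, in each chart there is a function $\cE'$ with $\|\cE'\|_2\le C\sigma$ such that
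\begin{equation}\label{star}
\|w_z\circ h_{x,z}-W_x\|_{(t)}\le C(\cE'(z)+\delta)\qquad\text{for }z\in B(x,2R).
\end{equation}
\end{lemma}

\begin{proof}
We start with \eqref{star}. Let $z'\in B(x,R)$, and let $z''$ be the corner of the path defining $h_{z,z'}$. By Lemma~\ref{hol}, $h_{z,z'}\circ h_{x,z}$ is within $O(R^{1+\theta})$ of $h_{x,z'}$. Lemma~\ref{weak}, \eqref{param} and \eqref{norm} then give
\[
\|w_z\circ h_{x,z}-w_{z'}\circ h_{x,z'}\|_{(t)}\le C\big(\cE(z)+\cE(z'')+\cE(z')+\delta\big).
\]
We average over $z'$.
\begin{itemize}
\item The average of $w_{z'}\circ h_{x,z'}$ is within $N^{-1}$ of $W_x$. Indeed, we can move the convolution onto the test function, and $K$ is large.
\item The average of $\cE(z')$ is at most $CR^{-n/2}\sigma\le\delta$.
\item The point $z''$ has density at most $CR^{-n_s}$ on the stable disc of radius $CR$ about $z$.
\end{itemize}
So \eqref{star} holds with $\cE'(z)$ equal to $\cE(z)$ plus the mean of $\cE$ on that disc. Jensen's inequality and Fubini's theorem give $\|\cE'\|_2\le C\sigma$.

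By \eqref{param} the set $\{\cE'>\delta\}$ has measure $o(R^n)$. If $\dist(x,x')\le R$, we choose $z\in B(x,R)$ outside this set and apply \eqref{star} at $x$ and at $x'$. With Lemma~\ref{hol}(2), this proves (2) in that case.

Call a stable plaque of a chart good if each disc of radius $R$ in it contains a point where $\cE'\le\delta$. On any other plaque the set $\{\cE'>\delta\}$ has volume at least $R^{n_s}/C$. So the other plaques have transverse measure $o(R^{n_u})$, and (1) follows by using the chart centered at $x$.

If $x,x'$ lie on a good plaque, choose points $z,z'$ of it within $R$ of $x,x'$ and with $\cE'\le\delta$. Then \eqref{star} and Lemma~\ref{weak} give (2). Unstable plaques are treated in the same way.
\end{proof}

A leg is \emph{good} if it lies in a good plaque or has diameter at most $R$. A path is good if all its legs are. Subpaths of good paths are good. If $\gamma$ is a good path from $x$ to $x'$ with $O(1)$ legs, then by Lemma~\ref{good} and \eqref{norm}
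\begin{equation}\label{inv}
\|W_x-W_{x'}\circ h_\gamma\|_{(t)}\le C\delta .
\end{equation}

\subsection{Good loops reach the whole fiber}

Moving a long leg onto a good plaque may change its holonomy by $R^\theta$, which is far larger than $t$. The next lemma shows that the resulting gaps can be bridged.

\begin{lemma}\label{zip}
Any two points of $X$ are joined by a good path with $O(1)$ legs.

Moreover, let $(\gamma_s)_{0\le s\le1}$ be an arc and let $\varepsilon>0$. For $N$ large there are good loops $\gamma^0,\dots,\gamma^J$ at $x_0$, with $O(1)$ legs each, such that
\[
\dist(h_{\gamma^j},h_{\gamma^{j+1}})=O(R^{1+\theta}).
\]
Each $h_{\gamma^j}$ is $\varepsilon$-close to some $h_{\gamma_s}$, with $s=0$ for $j=0$ and $s=1$ for $j=J$. The implied constants depend only on the arc.
\end{lemma}

\begin{proof}
All paths in this proof have $O(1)$ legs, subdivided so as to be small compared with the plaques. A \emph{chain} is a finite sequence of good paths with common endpoints, in which consecutive holonomies are $O(R^{1+\theta})$ apart. Its length is not restricted. For a scale $\ell\ge R$, consider the following statement.

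\smallskip
\noindent$Z(\ell)$: any two points at distance $O(\ell)$ are joined by a good path of diameter $O(\ell)$, and any good loop of diameter $O(\ell)$ is joined to the constant loop by a chain of loops of diameter $O(\ell)$.
\smallskip

Here the bounds in the conclusions depend only on those in the hypotheses. The statement $Z(R)$ follows from Lemma~\ref{hol}(2).

\emph{Step 1: shadows.} Take a stable leg of diameter $\ell'$. Slide it along unstable plaques onto a good plaque passing within $R$ of its initial point. Each point moves by at most
\[
C\min\{R^\theta,\ R+\ell'^{\,1+\theta}\}.
\]
The first bound is the H\"older continuity of the charts. The second holds because, in a ball of radius $O(\ell'+R)$, stable plaques deviate from parallel planes by $O((\ell'+R)^{1+\theta})$. Unstable legs behave in the same way.

Assume $Z(\ell)$, and let $\gamma$ be a path whose legs satisfy
\begin{equation}\label{short}
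\min\{R^\theta,\ell'^{\,1+\theta}\}=O(\ell).
\end{equation}
Slide each leg as above, and join its new endpoints to the old ones using $Z(\ell)$. We obtain a good path with the same endpoints as $\gamma$. We parametrize $\gamma$ so that it pauses at its corners while the connections are traversed. The two paths then stay within $O(\ell)$ of each other. We call the new path a \emph{shadow} of $\gamma$.

\emph{Step 2: ladders.} Assume $Z(\ell)$. Let $\gamma,\gamma'$ be good paths on $[0,1]$, with common endpoints, that stay within $O(\ell)$ of each other. Choose times $0=s_0<\dots<s_I=1$ that cut both into pieces of diameter at most $\ell$. Choose good rungs $\omega_i$ of diameter $O(\ell)$ from $\gamma(s_i)$ to $\gamma'(s_i)$, constant for $i=0$ and $i=I$. The paths
\[
\gamma|_{[0,s_i]}\cdot\omega_i\cdot\gamma'|_{[s_i,1]}
\]
have $O(1)$ legs and lead from $\gamma'$ to $\gamma$.

Two consecutive ones differ by replacing a subpath $\pi$ by a subpath $\pi'$, where $\pi\cdot\pi'^{-1}$ is a good loop of diameter $O(\ell)$. Let $(\omega^j)$ be a chain from this loop to the constant loop. The paths $\omega^j\cdot\pi'$ form a chain from a path with the holonomy of $\pi$ to $\pi'$. We insert them in place of $\pi$. Since the rest of the path has uniformly Lipschitz holonomy, we still have a chain.

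So $\gamma$ and $\gamma'$ are joined by a chain. Each of its members consists of an initial part of $\gamma$, a path of diameter $O(\ell)$, and the corresponding final part of $\gamma'$.

\emph{Step 3: induction on the scale.} Assume $Z(\ell)$, and let $(\gamma_s)$ be a continuous family of paths with fixed endpoints that satisfies \eqref{short}. Take shadows for a fine enough finite set of values of $s$, and join consecutive ones by Step 2. This gives a chain from a shadow of $\gamma_0$ to a shadow of $\gamma_1$, which stays within $O(\ell)$ of the family. A good path may serve as its own shadow.

We deduce $Z(\ell^{1/(1+\theta)})$. For its first half, shadow a path with two legs. For its second half, contract the given loop by $(a,b)\mapsto((1-s)a,(1-s)b)$ in the chart centered at its base point. This contraction sends legs to legs.

After a number of steps that depends only on $\theta$, we have $Z(\ell)$ for some $\ell=R^\beta$ with $0<\beta\le\theta$. At this scale \eqref{short} holds for all paths. Step 1 then gives the first assertion, and the construction above applies to the given arc.

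Each member of the resulting chain is made of $O(1)$ legs of diameter $O(\ell)$, together with legs that follow, in order and within $O(\ell)$, the legs of some $\gamma_s$ (one of which may be cut in two). As $\ell\to0$ when $N\to\infty$, Lemma~\ref{hol}(1) shows that its holonomy is $\varepsilon$-close to $h_{\gamma_s}$ for large $N$.
\end{proof}

\begin{proposition}\label{dense}
For $N$ large and all $y,y'\in Y$, there is a good loop $\gamma$ at $x_0$, with $O(1)$ legs, such that $\dist(h_\gamma y,y')\le CR^{1+\theta}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{zip} to the arcs $f^i$ of Proposition~\ref{degree}, with a small fixed $\varepsilon$. We obtain holonomies $h^i_j$, $0\le j\le J_i$. Define a map on the integer points of the box $\prod_i[0,J_i]$ by
\[
(j_1,\dots,j_c)\mapsto h^1_{j_1}\circ\dots\circ h^c_{j_c}(0),
\]
and extend it multilinearly to each cell. Its $i$-th coordinate is at most $-\ell_*/2$ on the face $j_i=0$, and at least $\ell_*/2$ on the opposite face. By the Poincar\'e--Miranda theorem its image contains the cube $Q=(-\ell_*/2,\ell_*/2)^c$. Its values at neighboring integer points are $O(R^{1+\theta})$ apart. So every point of $Q$ is within $O(R^{1+\theta})$ of the image of $0$ under a good loop.

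Finitely many elements of $\Gamma$ map $\frac12Q$ onto sets that cover $Y$. By Lemma~\ref{zip} for constant arcs, they are approximated by holonomies of good loops, and the images of $Q$ under these cover $Y$. Thus every point of $Y$ is within $O(R^{1+\theta})$ of the image of $0$ under a good loop. To go from $y$ to $y'$, follow the loop for $y$ backwards and then the loop for $y'$.
\end{proof}

\subsection{Proof of the main estimate}

For $\varphi$ of bounded variation on $Y$, put $[\varphi]=\|\varphi\|_1+\rho\|\nabla\varphi\|_1$, where the last norm is the total variation.

\begin{lemma}\label{flat}
There are $\kappa'>0$, independent of $N$ and $u_0$, and a number $\bar w$, such that for all $x$ and $\varphi$
\[
\Big|\int(W_x-\bar w)\varphi\,dm\Big|\le Ct^{\kappa'}[\varphi].
\]
\end{lemma}

\begin{proof}
For $t\le s\le\rho$ take a partition of unity $(\chi_i)$ with bounded overlap. We choose each $\chi_i$ to be $C/s$-Lipschitz, supported in a ball $B(y_i,s)$, and at least $1/C$ on $B(y_i,s/4)$. Put
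\[
\bar\chi_i=\chi_i\Big/\!\int\chi_i\,dm,\qquad P_s\varphi=\sum_i\Big(\int\varphi\chi_i\,dm\Big)\bar\chi_i .
\]
The Poincar\'e inequality gives $\|\varphi-P_s\varphi\|_1\le Cs\|\nabla\varphi\|_1$. Taking $s=t$ we get
\begin{equation}\label{pair}
\Big|\int f\varphi\,dm\Big|\le C(\|f\|_{(t)}+t/\rho)[\varphi]\qquad\text{if }|f|\le2.
\end{equation}

Let $W=W_{x_0}$, and suppose that $\int\varphi\,dm=0$. Then
\[
P_s\varphi=\sum_{i,j}\pi_{ij}(\bar\chi_i-\bar\chi_j),\qquad\text{with }\pi_{ij}\ge0\text{ and }\sum\pi_{ij}\le\tfrac12\|\varphi\|_1 .
\]
Let $h_{ij}$ be the holonomy given by Proposition~\ref{dense} for the pair $y_i,y_j$. Since $R^{1+\theta}=o(s)$, the densities $\bar\chi_i\circ h_{ij}^{-1}$ and $\bar\chi_j$ are both at least $s^{-c}/C$ on a ball of radius $s/C$. So their $L^1$ distance is at most $2(1-c_0)$, with $c_0>0$ fixed. The function
\[
\varphi'=\varphi-P_s\varphi+\sum_{i,j}\pi_{ij}\big(\bar\chi_i\circ h_{ij}^{-1}-\bar\chi_j\big)
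\]
has mean zero and satisfies
\[
\|\varphi'\|_1\le(1-c_0)\|\varphi\|_1+C_1s\|\nabla\varphi\|_1,\qquad
\|\nabla\varphi'\|_1\le\|\nabla\varphi\|_1+C_1\|\varphi\|_1/s .
\]
By \eqref{inv} and \eqref{norm} we also have $|\int W(\varphi-\varphi')\,dm|\le C\delta\|\varphi\|_1$.

Now replace $(\varphi,s)$ by $(\varphi',s/C_2)$, with $C_2$ a large constant. This multiplies the quantity $\|\varphi\|_1+4C_1s\|\nabla\varphi\|_1$ by at most $1-c_0/2$. We start at $s=\rho$ and repeat until $s$ reaches $t$. As $|W|\le1$, we obtain
\[
\Big|\int W\varphi\,dm\Big|\le C\big(\delta+(t/\rho)^{c_1}\big)[\varphi]
\]
for some $c_1>0$. This proves the lemma at $x_0$, with $\bar w=\int W\,dm$.

For any other $x$, join $x_0$ to $x$ by a good path and use \eqref{inv} and \eqref{pair}. The holonomy changes $[\varphi]$ by a bounded factor only.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\Phi$ be a bounded function supported over a chart. Suppose that translating $(a,b)$ by $\varepsilon$ changes $\psi\Phi$ by $O(\varepsilon^\beta)$ in $L^1$, for a fixed $\beta>0$. If $K$ is large, then $\int\Phi u\,d\nu$ and $\int\Phi w\,d\nu$ differ by $O(N^{-3})$. We apply \eqref{star} with $z=x$, then \eqref{pair} and Lemma~\ref{flat}. After decreasing $\kappa'$, the Cauchy--Schwarz inequality gives
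\begin{equation}\label{final}
\Big|\int\Phi(u-\bar w)\,d\nu\Big|\le Ct^{\kappa'}\!\int[\Phi_x]\,d\mu+C\sigma\Big(\int[\Phi_x]^2\,d\mu\Big)^{1/2}+CN^{-3}.
\end{equation}
Applying this to a fixed smooth partition of unity on $X$, we get $\bar w=\int u_0\,d\nu+O(t^{\kappa'})$.

Now take $\Phi=\zeta_B$ with $r\ge\rho$. The translation hypothesis holds by Lemma~\ref{hol}, because the $\varepsilon$-neighborhood of $\partial B$ has measure $O(\varepsilon)$. The slices of $B$ are balls of $Y$ of radius at most $r$, and an unstable plaque of $X$ meets the projection of $B$ in volume $O(r^{n_u})$. Hence $[\Phi_x]\le Cr^{n_u+c}$. Moreover $\Phi_x=0$ outside a set of measure $O(r^{n_s})$. So the right hand side of \eqref{final} is at most
\[
Cr^d\big(t^{\kappa'}+\sigma r^{-n_s/2}\big)+CN^{-3}.
\]
Here $\sigma^2r^{-n_s}\le t^{n_u-\eta}\log N$, and $r^d\ge t^d\ge N^{-2}$. The whole expression is therefore $O(N^{-\kappa}\nu(B))$ for small $\kappa$. Taking the supremum over $u_0$ gives the required bound.

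Finally $\rho^{-d}=Nt^{-\eta/2}$ is a power of $N$ with exponent greater than one. Hence $N\ge r^{-d+\kappa}$ implies $r\ge\rho$ when $\kappa$ is small. For bounded $N$ the estimate is trivial.
\end{proof}

\section{Shrinking targets, return time statistics and recurrence}\label{laws}

We need two consequences of the expansion along unstable leaves.

\begin{lemma}\label{two}
Let $B=B(p,r)$ and $B'$ be balls of radius at most $r_0$.
\begin{enumerate}
\item For $j\ge1$ we have $\nu(B\cap S^jB)\le C\nu(B)(e^{-\lambda j}+r)$.
\item If $F$ takes values in $[0,1]$ and depends only on the functions $1_B\circ S^{-j}$ with $j\ge L$, then $|\int F\xi_{B'}\,d\nu|\le Ce^{-\lambda L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\ell=\min\{r_0,re^{\lambda j}\}$. If an unstable plaque meets $B\cap S^jB$, it contains a disc of radius $\ell$ lying in $S^jB(p,Cr)$. It meets $B$ in volume $O(r^{n_u})$. Integrating over the plaques gives
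\[
\nu(B\cap S^jB)\le C(r/\ell)^{n_u}\nu(B(p,Cr)).
\]

(2) Plaques on which $F$ is constant contribute nothing. On any other plaque there is $j\ge L$ such that every point $z$ has $S^{-j}z$ within $Ce^{-\lambda j}$ of $\partial B$. These points have total measure $O(e^{-\lambda L})$.
\end{proof}

We fix $L(r)=\lceil C\log(1/r)\rceil$, with $C$ so large that $e^{-\theta\lambda L(r)}\le r^{2d}$.

\subsection{Shrinking targets and hitting time}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We may assume $r_1\le r_0$. Write $B_k=B(p,r_k)$, $\zeta_k=\zeta_{B_k}$ and $\xi_k=\xi_{B_k}$, and let $Z_N$ be the number of hits up to time $N$. Then
\[
Z_N-E_N=\sum_{k\le N}\xi_k\circ S^k+\sum_{k\le N}\big(\zeta_k\circ S^k-\nu(B_k)\big).
\]

For the first sum, let $k=i+j$ with $j\ge0$, and consider $\int(\xi_i\circ S^{-j})\,\xi_k\,d\nu$. By Lemma~\ref{two}(2) and the H\"older continuity of $\zeta_i$ along unstable leaves, this is $O(e^{-\theta\lambda j})$. Since $B_k\subset B_i$ and $\zeta_k\le\zeta_i\le Cr_i$, it is also bounded in absolute value by
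\[
\nu(B_i\cap S^jB_i)+Cr_i\nu(B_i).
\]
We use the first bound for $j\ge L(r_i)$. For the other $j$ we use the second bound and Lemma~\ref{two}(1). The sum over $j$ is then $O(\nu(B_i))$. So the first sum has $L^2$ norm $O(E_N^{1/2})$.

For the second sum put $\kappa_1=\kappa/(4d)$. For $2^j\le N$, cut the range $2^j\le k<2^{j+1}$, $k\le N$, into blocks of length $N_j=2^{\lceil(1-\kappa_1)j\rceil}$ and at most one shorter block. In each full block replace $B_k$ by the first ball $B$ of the block. By monotonicity the errors telescope. Together with the short block they contribute $O(N_j\nu(B_{2^j}))$ in $L^1$.

If $\nu(B)\ge2^{-(1+\kappa_1)j}$ and $j$ is large, then Proposition~\ref{key} applies to $B$ and $N_j$. Otherwise we bound the contribution of the block by $2N_j\nu(B)$. In total, the $j$-th dyadic range contributes at most
\[
C2^{-\kappa_1j}\big(1+2^j\nu(B_{2^j})\big).
\]
Since $2^j\nu(B_{2^j})\le\min\{2^j,E_N\}$, summing over $j$ gives
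\[
\|Z_N-E_N\|_1\le C(1+E_N)^{1-\kappa_1}.
\]

Put $q=3/\kappa_1$ and choose times $N^{(i)}$ with $i^q\le E_{N^{(i)}}\le i^q+1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $|Z_N-E_N|\le E_N^{1-\kappa_1/2}$ at all large times of this sequence. As $Z_N$ and $E_N$ are nondecreasing, the statement follows with $\kappa_0=1/q$.
\end{proof}

Take in particular $r_k=k^{-(1-\varepsilon)/d}$. Then almost surely $Z_{2N}>Z_N$ for all large $N$, so that $\tau_{r_N}(z,p)\le2N$. Hence $\overline R(z,p)\le d/(1-\varepsilon)$. Together with \eqref{easy}, this proves the first half of Theorem~\ref{main}(2).

\subsection{Statistics of hitting and return times}

Let $B=B(p,r)$ and $L=L(r)$. We measure the short returns by
\[
\mathrm{sr}(B)=\nu(B)^{-1}\sum_{j=1}^{L}\nu(B\cap S^jB).
\]
Given numbers $\beta_k\in[0,1]$, put
\[
F_j=\prod_{k=1}^j(1-\beta_k1_B\circ S^k),\qquad P(j)=\int F_j\,d\nu,
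\]
with $F_j=1$ for $j\le0$.

\begin{lemma}\label{block}
If $N\ge r^{-d+\kappa}$ and $\beta_k=\beta$ for $i<k\le i+N$, then
\[
P(i)-P(i+N)=\beta N\nu(B)\Big(P(i)+O\big(\mathrm{sr}(B)+N^{-\kappa}+N\nu(B)\big)\Big).
\]
\end{lemma}

\begin{proof}
For $k$ in the block we have
\[
P(k-1)-P(k)=\beta\int F_{k-1}\cdot1_B\circ S^k\,d\nu .
\]
Replacing $F_{k-1}$ by $F_{k-L}$ changes the integral by at most $\mathrm{sr}(B)\nu(B)$. By Lemma~\ref{two}(2), we may then replace $1_B$ by $\zeta_B$, with an error $O(r^{2d})$.

Now $F_{i+N}\le F_{k-L}\le F_{i-L}$ and $\zeta_B\ge0$. Summing over $k$ and using Proposition~\ref{key}, we find that $\sum_k\int F_{k-L}\cdot\zeta_B\circ S^k\,d\nu$ lies between
\[
N\nu(B)\big(P(i+N)-CN^{-\kappa}\big)\quad\text{and}\quad N\nu(B)\big(P(i-L)+CN^{-\kappa}\big).
\]
Finally, $P$ changes by at most $\nu(B)$ at each step, and $L=O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
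Since $p$ is not periodic, each set $B\cap S^jB$ is empty for small $r$. So Lemma~\ref{two}(1) gives $\mathrm{sr}(B)\to0$.

Let $f\colon[0,\infty)\to[0,1]$ be a step function with compact support. Take $\beta_k=f(k\nu(B))$ and $N=\lceil r^{-d+\kappa}\rceil$. Lemma~\ref{block} is an Euler scheme for the equation $P'=-fP$, with step $N\nu(B)\to0$. The finitely many blocks that contain a jump of $f$ contribute $o(1)$. Therefore
\[
\int\prod_{k\ge1}\big(1-f(k\nu(B))1_B\circ S^k\big)\,d\nu\longrightarrow\exp\Big(-\int f\Big).
\]
This is the generating functional of the Poisson process. The convergence of the process and the hitting time law follow.

For return times write $\tau=\tau_r(\cdot,p)$. By invariance of $\nu$,
\begin{equation}\label{kac}
\nu(\tau=k)=\nu(B\cap\{\tau\ge k\}).
\end{equation}
The right hand side is nonincreasing in $k$. So the rescaled functions $k\mapsto\nu(\tau>k)$ are convex, and their slopes converge to those of $e^{-s}$. This is the return time law (the argument is that of \cite{HLV}).
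\end{proof}

\subsection{Quantitative recurrence}

\begin{proof}[End of the proof of Theorem~\ref{main}(2)]
Let $B=B(p,r)$ be any small ball, $\tau=\tau_r(\cdot,p)$ and $N\ge r^{-d+\kappa}$. Apply Lemma~\ref{block} with all $\beta_k=1$ and $i=N$. By \eqref{kac} and monotonicity,
\begin{equation}\label{ret}
\nu(B\cap\{\tau\le N\})\le C\nu(B)\big(\mathrm{sr}(B)+N^{-\kappa}+N\nu(B)\big).
\end{equation}

We claim that $\nu\{z:\dist(z,S^{-j}z)<4r\}\le Cr$, uniformly in $j\ge1$. For $j\ge j_0$ the map $S^{-j}$ contracts unstable plaques by a factor at most $1/2$. The set in question then meets each plaque in a set of diameter at most $16r$, and the claim follows. For $j<j_0$ we apply this to $jj_0$, with $Cr$ in place of $r$.

Let $0<\varepsilon<\kappa$ and $N=\lceil r^{-d+\varepsilon}\rceil$. Cover $M$ by balls of radius $r$ whose doubles have bounded overlap, and sum \eqref{ret} over the doubles. By the claim,
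\[
\nu\{z:\tau_r(z,z)\le N\}\le C\big(r\log(1/r)+N^{-\kappa}+r^\varepsilon\big).
\]
This is summable along $r=2^{-i}$. Hence $\underline R(z,z)\ge d-\varepsilon$ almost everywhere, and \eqref{easy} concludes the proof.
\end{proof}

\section{An essentially accessible system without the logarithm law}\label{example}

A system is essentially accessible if every measurable union of accessibility classes has measure $0$ or $1$. The following is a smooth version of the mechanism of \cite{GRS}.

\begin{proposition}
There is a real analytic, essentially accessible skew product satisfying {\rm(FB)} such that, at every target $p$:
\begin{itemize}
\item $\overline R(z,p)=\infty$ for a.e. $z$;
\item the monotone shrinking target property fails;
\item the hitting time distribution has a trivial limit along a sequence of radii.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T$ be a hyperbolic automorphism of $\mathbb T^2$ and $\omega$ a Liouville number. For an analytic $\varphi\colon\mathbb T^2\to\mathbb R$, define on $\mathbb T^2\times\mathbb T^2$
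\[
S(x,y_1,y_2)=\big(Tx,\ y_1+\varphi(x),\ y_2+\omega\varphi(x)\big).
\]
The holonomy of a loop is the translation by a real multiple of $(1,\omega)$. Choose $\varphi$ so that this multiple is nonzero for some small rectangle, as it is for typical $\varphi$ \cite{BW2}. By shrinking and repeating the rectangle we obtain every real multiple. The linear flow in the direction $(1,\omega)$ is ergodic, so $S$ is essentially accessible.

Take integers $a_j$ and increasing $q_j\ge2^j$ with $|q_j\omega-a_j|\le q_j^{-j}$. The function $q_jy_2-a_jy_1\bmod1$ is uniformly distributed and $Cq_j$-Lipschitz. It changes by $O(q_j^{-j})$ at each iterate. Put $r_j=1/(j^2q_j)$ and $N_j=q_j^{j-1}$. Then
\[
\nu\{z:\tau_{r_j}(z,p)\le N_j\}\le C/j^2 .
\]
Since $N_j\nu(B(p,r_j))\to\infty$, the rescaled hitting time tends to infinity in probability. Moreover, almost surely $\tau_{r_j}>N_j$ for all large $j$, which gives $\overline R=\infty$. Finally, use the radius $r_j$ at the times $N_{j-1}<k\le N_j$. These balls have divergent total measure, and almost surely only finitely many of them are hit.
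\end{proof}

\section{Appendix}

\subsection{Regularity of the holonomies}

\begin{proof}[Proof of Lemma~\ref{hol}]
Let $x,x'$ lie on a stable plaque; the unstable case follows by reversing time. Write $x_j=T^jx$, $x'_j=T^jx'$ and $g^j_x=g_{x_{j-1}}\circ\dots\circ g_x$. Put
\[
\lambda_j=\prod_{i<j}\|DT|_{E^s(x_i)}\|,\qquad\Lambda_j=\prod_{i<j}\Lambda(x_i).
\]
By bounded distortion $\dist(x_j,x_j')\le C\lambda_j\dist(x,x')$, and the products of Lipschitz constants along the two orbits are comparable. Both factors in $\Lambda$ are at least one.

Let $h^k=(g^k_{x'})^{-1}\circ g^k_x$. Changing one factor at a time and using (FB), we see that $h^k$ converges geometrically to a map $h_{x,x'}$. We also see that the points $y_j=g_x^jy$ and $y'_j=g^j_{x'}h^ky$ are within $C\lambda_j\dist(x,x')$ of each other for $j\le k$. In the limit, this rate of approach identifies the graph of $h_{x,x'}y$ with the strong stable leaf.

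Let $A_j=Dg_x^j(y)$ and $A_j'=Dg^j_{x'}(h^ky)$, and identify nearby tangent spaces by parallel transport. Then
\[
Dh^k(y)=I+\sum_{j<k}(A'_{j+1})^{-1}\big(Dg_{x_j}(y_j)-Dg_{x_j'}(y_j')\big)A_j .
\]
The $j$-th term is $O(\Lambda_j\lambda_j^\alpha)$, which is exponentially small by (FB). So $h^k$ converges in $C^1$, and so does its inverse. The limit preserves $m$.

A series with exponentially small terms, whose H\"older constants grow at most exponentially, has a H\"older sum. Applying this first to $h_{x,x'}$ and then to $Dh_{x,x'}$ proves (1).

The strong bundles of $S$ are H\"older \cite{BP}. Their sum is the graph of a H\"older family of linear maps $\Omega(x,y)\colon T_xX\to T_yY$. In (2) we may replace the legs by $C^1$ curves of length $O(\ell)$. In local coordinates the displacement of $y$ is then $\oint\Omega\,dx$ along the lifted path. Subtracting from $\Omega$ its value at the initial point does not change the integral, and gives the bound $O(\ell^{1+\theta})$.
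\end{proof}

\subsection{A family of loops of degree one}

\begin{proof}[Proof of Proposition~\ref{degree}]
We use normal coordinates at a point $0\in Y$. The \emph{size} $|h|$ of a diffeomorphism is its $C^1$ distance to the identity. The size of an arc is the largest size of its members, and its \emph{trace} is the set $\{h_s(0)\}$. As long as the right hand sides are small,
\begin{equation}\label{size}
|h_1^{\pm1}\cdots h_j^{\pm1}|\le C\sum_i|h_i|,\qquad h(z)=z+h(0)+O(|h|\,|z|).
\end{equation}

\emph{Small arcs reach a set of polynomial measure.} The loops near a given one can be parametrized by a cube. The parameters are the chart coordinates that change along each leg, and two further legs close the path. By Lemma~\ref{hol}, the holonomy and its derivative are H\"older in these parameters.

Countably many such cubes give all of $\Gamma$, and $\Gamma$ is transitive. So for one of them, of dimension $n_0$ say, the images of $0$ fill a set of positive measure. For each small $\varepsilon$, some subcube of side at most $\varepsilon$ then gives a set of measure at least $\varepsilon^{n_0}/C$. Compose its members on the left with the inverse of one of them, and call the resulting set of images $\Sigma$.

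For a fixed $\beta\in(0,1]$, the set $\Sigma$ has diameter $O(\varepsilon^\beta)$. If $y=h(0)$ and $y'=h'(0)$ are two of its points, then $h^{-1}h'$ is the end of an arc of size $O(\varepsilon^\beta)$ starting at $\id$. The endpoint $z=h^{-1}h'(0)$ of its trace satisfies
\begin{equation}\label{chord}
y'-y=z+O(\varepsilon^\beta|z|).
\end{equation}

We prove the following statement by induction on $k\le c$.

\smallskip
\noindent$(\ast)_k$ There is $\beta_k\in(0,1]$ such that, for every small $\ell$, there are a $k$-plane $H\subset\mathbb R^c$ with orthonormal coordinates, and arcs $(f^i_s)_{|s|\le\ell}$ with $f_0^i=\id$, such that $f_v=f^1_{v_1}\cdots f^k_{v_k}$ satisfies
\[
|f_v|\le\ell^{\beta_k},\qquad|f_v(0)-v|\le\ell^{1+\beta_k}\qquad(v\in H,\ \max_i|v_i|\le\ell).
\]

The case $k=0$ is trivial, and the case $k=c$ gives the proposition. Assume $(\ast)_k$ with $k<c$. Given a small $\ell$, put
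\[
\varepsilon=\ell^{1/(n_0+2)},\qquad \sigma=\varepsilon^{\beta\beta_k/2},\qquad q=(\ell\varepsilon^{-\beta/2})^{1/J},\qquad\ell_j=\ell q^{-j}\quad(0\le j\le J).
\]
Here $J$ is independent of $\ell$ and so large that $\sigma\le q^3$. We have $\ell_J=\varepsilon^{\beta/2}$. Let $H_j$ be the plane given by $(\ast)_k$ at scale $\ell_j$, and $\pi_j$ the orthogonal projection onto it. The corresponding maps $f_v$ have size at most $\sigma$ and error at most $\sigma\ell_j$.

A \emph{$j$-arc} is an arc starting at $\id$, of size at most $C_3^{J-j}\sigma$, with trace in $B(0,\ell_j)$. Here $C_3$ is a large constant. The arc \emph{escapes} if its trace leaves the $q\ell_j/10$-neighborhood of $H_j$. The arcs in \eqref{chord} are $J$-arcs.

Given a $j$-arc $(h_s)$ and a continuous function $\chi(s)\in[0,1]$, we can \emph{correct} it:
\[
h'_s=f_{v(s)}\circ h_s,\qquad v(s)=-\chi(s)\,\pi_jh_s(0).
\]
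By \eqref{size} the new arc has size at most $C_3^{J-j+1}\sigma$, and
\begin{equation}\label{corr}
h_s'(0)=h_s(0)+v(s)+O(\sigma\ell_j).
\end{equation}

\emph{Some $j$-arc escapes, for some $j$.} Suppose not. Consider an $i$-arc, $i\ge1$, whose trace ends at a point $z$ with $|z|\le\ell_{i-1}/10$. Correct it with a function $\chi$ equal to $0$ where $|\pi_ih_s(0)|\le\ell_{i-1}/10$, and to $1$ where $|\pi_ih_s(0)|\ge\ell_{i-1}/5$. The endpoint does not move. Since the arc does not escape, \eqref{corr} shows that the result is an $(i-1)$-arc.

By iteration, any endpoint $z$ of a $J$-arc with $|z|\le\ell_j/10$ is the endpoint of a $j$-arc. It therefore lies within $q\ell_j/10$ of $H_j$. By \eqref{chord}, any subset of $\Sigma$ of diameter at most $\ell_j/20$ lies within $q\ell_j$ of a translate of $H_j$. So it is covered by $Cq^{-k}$ sets of diameter $\ell_{j-1}/20$. Descending from $j=J$ we get
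\[
m(\Sigma)\le C^Jq^{-kJ}\ell^c\le C^Jq^J\le C^J\varepsilon^{n_0+1}.
\]
For small $\ell$ this contradicts $m(\Sigma)\ge\varepsilon^{n_0}/C$.

\emph{Some $0$-arc escapes.} Correct an escaping $j$-arc with $\chi=1$, and stop it when its trace first reaches the distance $q\ell_j/20$ from $0$. By \eqref{corr} its trace then ends at
\begin{equation}\label{end}
\tfrac1{20}q\ell_j\,\mathbf e+O(\sigma\ell_j),\qquad\text{where }|\mathbf e|=1,\quad\mathbf e\perp H_j .
\end{equation}
Suppose $j\ge1$. We add the $k$ arcs obtained by letting $v$ run in $f_v$ for a length $q\ell_j/20$ along each axis of $H_j$. We now have $k+1$ arcs, all of them $(j-1)$-arcs. Their endpoints, divided by $\ell_{j-1}/20$, are orthonormal up to $o(1)$. One of these endpoints is at distance at least $\ell_{j-1}/C$ from the $k$-plane $H_{j-1}$. So a $(j-1)$-arc escapes, and we can continue down to $j=0$.

\emph{The new direction.} At $j=0$ the same construction gives an arc of size $O(\sigma)$, with trace in $B(0,q\ell)$ and endpoint \eqref{end}. Run it $\lceil20/q\rceil$ times in succession, each time composing with the element already reached. For negative parameters do the same with its inverse. By \eqref{size} we obtain an arc $(f_s^{k+1})_{|s|\le\ell}$ of size $O(\sigma/q)$, with
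\[
f^{k+1}_s(0)=s\,\mathbf e+O(q\ell+\sigma\ell/q)=s\,\mathbf e+O(q\ell).
\]
Together with the arcs of $H_0$, it satisfies $(\ast)_{k+1}$ for the plane $H_0\oplus\mathbb R\mathbf e$, with $\ell^{\beta_{k+1}}=q^{1/2}$. Since $q$ is a fixed power of $\ell$, the exponent $\beta_{k+1}$ does not depend on $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} M. Auer, \emph{Poisson limit theorems for systems with product structure}, arXiv:2301.09736.

\bibitem{AV} A. Avila, M. Viana, \emph{Stable accessibility with 2-dimensional center}, Ast\'erisque 416 (2020).

\bibitem{BS} L. Barreira, B. Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001), 443--463.

\bibitem{BP} M. Brin, Ya. Pesin, \emph{Partially hyperbolic dynamical systems}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 170--212.

\bibitem{Br} A. Brown, \emph{Smoothness of stable holonomies inside center-stable manifolds and the $C^2$ hypothesis in Pugh--Shub and Ledrappier--Young theory}, arXiv:1608.05886.

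\bibitem{BW2} K. Burns, A. Wilkinson, \emph{Stable ergodicity of skew products}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 859--889.

\bibitem{BW} K. Burns, A. Wilkinson, \emph{On the ergodicity of partially hyperbolic systems}, Ann. of Math. 171 (2010), 451--489.

\bibitem{CK} N. Chernov, D. Kleinbock, \emph{Dynamical Borel--Cantelli lemmas for Gibbs measures}, Israel J. Math. 122 (2001), 1--27.

\bibitem{Do1} D. Dolgopyat, \emph{On mixing properties of compact group extensions of hyperbolic systems}, Israel J. Math. 130 (2002), 157--205.

\bibitem{Do2} D. Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. 356 (2004), 1637--1689.

\bibitem{DFL} D. Dolgopyat, B. Fayad, S. Liu, \emph{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. 18 (2022); arXiv:2103.08382.

\bibitem{FF} \emph{Exponential mixing of frame flows in negative curvature}, preprint, arXiv:2612.32366.

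\bibitem{Fa} B. Fayad, \emph{Mixing in the absence of the shrinking target property}, Bull. London Math. Soc. 38 (2006), 829--838.

\bibitem{Ga} S. Galatolo, \emph{Dimension and hitting time in rapidly mixing systems}, Math. Res. Lett. 14 (2007), 797--805.

\bibitem{GRS} S. Galatolo, J. Rousseau, B. Saussol, \emph{Skew products, quantitative recurrence, shrinking targets and decay of correlations}, Ergodic Theory Dynam. Systems 35 (2015), 1814--1845.

\bibitem{Go} M. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969), 739--741.

\bibitem{GPS} M. Grayson, C. Pugh, M. Shub, \emph{Stably ergodic diffeomorphisms}, Ann. of Math. 140 (1994), 295--329.

\bibitem{HLV} N. Haydn, Y. Lacroix, S. Vaienti, \emph{Hitting and return times in ergodic dynamical systems}, Ann. Probab. 33 (2005), 2043--2050.

\bibitem{HS} V. Horita, M. Sambarino, \emph{Stable ergodicity and accessibility for certain partially hyperbolic diffeomorphisms with bidimensional center leaves}, Comment. Math. Helv. 92 (2017).

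\bibitem{Ma} R. Ma\~n\'e, \emph{Ergodic theory and differentiable dynamics}, Springer, 1987.

\bibitem{PS} F. P\`ene, B. Saussol, \emph{Poisson law for some nonuniformly hyperbolic dynamical systems with polynomial rate of mixing}, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1401.3599.

\bibitem{PSW} C. Pugh, M. Shub, A. Wilkinson, \emph{H\"older foliations}, Duke Math. J. 86 (1997), 517--546.

\bibitem{Sa} B. Saussol, \emph{Recurrence rate in rapidly mixing dynamical systems}, Discrete Contin. Dyn. Syst. 15 (2006), 259--267.

\bibitem{SB} Y. Su, L. Bunimovich, \emph{Poisson approximations and convergence rates for hyperbolic dynamical systems}, arXiv:2103.05418.

\bibitem{TZ} M. Tsujii, Z. Zhang, \emph{Perturbation of the time-1 map of a generic volume-preserving 3-dimensional Anosov flow}, arXiv:2604.18891.

\bibitem{Ya} H. Yamabe, \emph{On an arcwise connected subgroup of a Lie group}, Osaka Math. J. 2 (1950), 13--14.

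\end{thebibliography}

\end{document}
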